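\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\IP}[1]{\left<#1\right>}

\title[Parallel transport, Hull-Strominger system, stability]{Parallel transport and stability for the Hull-Strominger system}
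\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Garcia-Fernandez and Gonzalez Molina that a harmonic metric for a solution of the Hull-Strominger system implies slope polystability. Parallel transport along segments removes the singularities of an invariant subsheaf and shows that its degree is zero. One integration by parts then splits it off.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hull-Strominger system \cite{Hull,Strom} couples a conformally balanced metric $\omega$ on a compact Calabi-Yau manifold $(X,\Omega)$ to a pair of Hermitian-Yang-Mills connections. Garcia-Fernandez and Gonzalez Molina \cite{GG2} attach to each solution a holomorphic orthogonal bundle $(\cQ,\IP{,})$ with a connection $D^\bG$, which is non-Hermitian Yang-Mills in the sense of Kaledin and Verbitsky \cite{KV}. In \cite{GG1} they introduce \emph{harmonic metrics} for these data. Their main result, \cite[Theorem 3.16]{GG1}, says that if such a metric exists then $(\cQ,\IP{,},D^\bG)$ is slope polystable with respect to the balanced class
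$$
\fb = [\|\Omega\|_\omega \omega^{n-1}] \in H^{n-1,n-1}_{BC}(X,\RR).
$$
To prove it, they convert the harmonic equation into a curvature equation of Hitchin type by means of hyperK\"ahler moment map identities. They then integrate a Gauss-Codazzi formula over the regular locus of a reflexive subsheaf, and extend the resulting splitting across the singular set.

The purpose of this note is to give a simpler proof of that result, stated here as Theorem \ref{thm:main}. It rests on two observations. The first is that the connection is smooth on all of $X$, so that parallel transport continues an invariant subsheaf through its singular set as a subbundle (Lemma \ref{lem:transport}). The degree of this subbundle is zero, and hence \emph{semistability has nothing to do with the harmonic metric}. The second concerns the self-adjoint part $\Psi$ of the connection. Harmonicity says that $\Psi$ is orthogonal to all exact forms, while the off-diagonal block of $\Psi$ determined by an invariant subbundle is exact. That block must therefore vanish (Lemma \ref{lem:split}). The curvature of the harmonic metric never appears, and no integral is taken over a singular locus. Section \ref{sec:examples} shows on a flat torus that the statement is sharp.

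The closest earlier work is due to Pan, Shen, and Zhang \cite{PSZ}, who treat K\"ahler manifolds and also first extend and then split. Their extension result \cite[Lemma 2.3]{PSZ} starts from the $L^2_1$ regularity of the projection onto the subsheaf and bootstraps in Sobolev spaces, and their splitting uses the K\"ahler identities and the pseudo-curvature. Wu and Zhang \cite[Section 2.3]{WZ} obtain the splitting of invariant subbundles for any connection on a compact Riemannian manifold, from a Gauss-Codazzi formula for $(\nabla^\bH)^*\Psi$. The flat case goes back to Corlette \cite{Corlette}, as does the idea of testing the harmonic equation against an invariant subbundle. Combining \cite[Lemma 2.3]{PSZ} with \cite{WZ} gives the shortest route to Theorem \ref{thm:main} that we can assemble from the literature. Thus we claim no novelty for the statements of our two lemmas, and our contribution is to shorten both halves of that route. The Sobolev theory is replaced by a linear ordinary differential equation. The second-order Gauss-Codazzi computation is replaced by the first-order identity \eqref{eq:Dp}, versions of which serve in \cite{PSZ,WZ} to prove regularity. No result of these papers is used in our proof.

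\section{The Hull-Strominger system and slope stability}\label{sec:HS}

\subsection{The orthogonal bundle of a solution}\label{sec:triple}

In this section we fix the objects which enter the statement, following \cite{GG1}. Throughout, $X$ is a compact connected complex manifold of dimension $n$, and holomorphic bundles are identified with their sheaves of sections.

Let $\Omega$ be a holomorphic volume form and let $V_0,V_1$ be holomorphic vector bundles on $X$. A solution of the \emph{Hull-Strominger system} consists of a Hermitian metric $g$ on $X$, with Hermitian form $\omega$, and Hermitian metrics $h_j$ on $V_j$ such that
\begin{equation}\label{eq:HS}
\begin{split}
F_{h_0}\wedge \omega^{n-1} = F_{h_1}\wedge \omega^{n-1} & =0,\\
d(\|\Omega\|_\omega \omega^{n-1}) & = 0,\\
dd^c \omega - \alpha \tr F_{h_0} \wedge F_{h_0} + \alpha \tr F_{h_1} \wedge F_{h_1} & = 0.
\end{split}
\end{equation}
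The real constant $\alpha$ is non-zero, so that the pairing
$$
\IP{(W,r_0,r_1),(W,r_0,r_1)} = -g(W,W) - \alpha \tr r_0^2 + \alpha \tr r_1^2
$$
on $\cQ = (TX \otimes \CC) \oplus \End V_0 \oplus \End V_1$ is non-degenerate. This pairing is preserved by the connection
\begin{equation}\label{eq:DG}
D^\bG_V \begin{pmatrix} W\\ r_0\\ r_1\end{pmatrix} =
\begin{pmatrix}
\nabla^-_V W + \alpha g^{-1}\tr (i_VF_{h_0} r_0) - \alpha g^{-1}\tr (i_VF_{h_1} r_1)\\
d^{h_0}_V r_0 - F_{h_0}(V,W)\\
d^{h_1}_V r_1 - F_{h_1}(V,W)
\end{pmatrix},
\end{equation}
where $\nabla^-$ is the metric connection with skew torsion $d^c\omega$. The bundle $\cQ$ has a holomorphic structure for which $D = D^\bG$ satisfies
\begin{equation}\label{eq:NHYM}
D^{0,1} = \dbar_\cQ, \qquad F_D \wedge \omega^{n-1} = 0.
\end{equation}
This is the construction of \cite{GG2}, recalled in \cite[Proposition 2.5]{GG1}. The conditions \eqref{eq:NHYM} are built into the definition of a harmonic metric \cite[Definition 3.5]{GG1}, so they belong to the hypotheses of the theorem. They are all that its proof needs to know about $D^\bG$.

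\subsection{Harmonic metrics and stability}\label{sec:defs}

We now take any Hermitian metric $g$ on $X$ and any smooth function $f>0$ with
$$
d(f\omega^{n-1}) = 0, \qquad \fb := [f\omega^{n-1}].
$$
For a solution of \eqref{eq:HS} one takes $f = \|\Omega\|_\omega$. The Lee form $\theta_\omega = Jd^*\omega$ is characterized by $d\omega^{n-1} = \theta_\omega\wedge\omega^{n-1}$, and therefore
\begin{equation}\label{eq:Lee}
\theta_\omega = - d\log f.
\end{equation}
Let $(\cQ,\IP{,},D)$ be a holomorphic orthogonal bundle with an orthogonal connection satisfying \eqref{eq:NHYM}. A positive definite Hermitian metric $\bH$ on $\cQ$ is \emph{compatible} if $\bH = \IP{\cdot,\sigma\cdot}$ for an antilinear involution $\sigma$ with $\IP{\sigma\cdot,\sigma\cdot} = \overline{\IP{\cdot,\cdot}}$. It determines a splitting
$$
D = \nabla^\bH + \Psi
$$
into a unitary connection and a one-form with values in self-adjoint endomorphisms.

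\begin{definition}\label{def:harmonic}
A compatible metric $\bH$ is \emph{harmonic} if
\begin{equation}\label{eq:harmonic}
(\nabla^\bH)^*\Psi + i_{\theta_\omega^\sharp}\Psi = 0.
\end{equation}
\end{definition}

A coherent subsheaf $\cF \subset \cQ$ of rank $r>0$ is torsion-free. Hence the set $S$ where it is not locally free is analytic of codimension at least two, and $\det\cF = (\Lambda^r\cF)^{**}$ is a line bundle \cite[Chapter V]{Kobayashi}. Its slope is $\mu_\fb(\cF) = c_1(\det\cF)\cdot\fb/r$. One says that $\cF$ is \emph{preserved by $D$} if
$$
D(\cF|_{X\setminus S}) \subset \Omega^1(X\setminus S,\cF|_{X\setminus S}).
$$
It is \emph{isotropic} if it is contained in its orthogonal for $\IP{,}$, and \emph{coisotropic} if it contains that orthogonal.

\begin{definition}\label{def:stab}
The triple $(\cQ,\IP{,},D)$ is
\begin{enumerate}
\item \emph{slope $\fb$-semistable} if $\mu_\fb(\cF) \leqslant 0$ for every non-zero isotropic coherent subsheaf $\cF$ preserved by $D$,
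\item \emph{slope $\fb$-polystable} if, in addition, every such $\cF$ with $\mu_\fb(\cF)=0$ satisfies $\cQ = \cW \oplus \cF^{**}$ for a coisotropic subsheaf $\cW$ preserved by $D$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:reflexive}
In \cite[Definition 3.13]{GG1} the splitting is written $\cQ = \cW\oplus\cF$, and the proof there begins by replacing $\cF$ with a reflexive sheaf. We have made this convention explicit. It is unavoidable: a direct summand of $\cQ$ is reflexive, while invariant subsheaves of slope zero need not be (see Example \ref{ex:ideal}).
\end{remark}

\section{Parallel transport, harmonic metrics, and stability}\label{sec:proof}

We keep the notation of Section \ref{sec:defs}. Our goal is the following result, which contains \cite[Proposition 3.14]{GG1} as the case $f=1$.

\begin{proposition}\label{prop:main}
Let $(\cQ,\IP{,},D)$ satisfy \eqref{eq:NHYM}, and let $\cF\subset\cQ$ be a non-zero coherent subsheaf preserved by $D$.
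\begin{enumerate}
\item One has $\mu_\fb(\cF)=0$.
\item If $\cF$ is isotropic and there is a harmonic metric, then $\cQ = \cW\oplus\cF^{**}$ for a coisotropic holomorphic subbundle $\cW$ preserved by $D$.
\end{enumerate}
\end{proposition}

We first dispose of the singularities of $\cF$. For holomorphic connections the analogous fact is classical (see e.g. \cite[Lemma 4.5]{BD}).

\begin{lemma}\label{lem:transport}
There is a $D$-invariant holomorphic subbundle $E\subset\cQ$ over $X$ which contains $\cF$ and equals $\cF$ outside $S$. In particular, $\cF^{**}=E$ and $\det\cF = \det E$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ be a frame of $\cF$ on a connected open subset of $X\setminus S$. The non-zero section $s = s_1\wedge\dots\wedge s_r$ of $\Lambda^r\cQ$ satisfies $Ds = a\otimes s$ for a smooth one-form $a$. Along any path this is a linear differential equation, so $s$ has no zeros. Thus $\cF$ is a subbundle of $\cQ$ over $X\setminus S$.

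Take any coordinate ball $B$ and a point $x\in B\setminus S$. Parallel transport of the fibre of $\cF$ at $x$ along the segments $[x,y]$ defines a smooth subbundle $E_B\subset\cQ|_B$. It agrees with $\cF$ at every $y$ for which $[x,y]$ misses $S$. Such points are dense in $B$: a complex line through $x$ meets $S\cap B$ in a discrete set, so only countably many of its rays from $x$ meet $S\cap B$. By continuity, $E_B = \cF$ on $B\setminus S$.

As $X\setminus S$ is dense, the $E_B$ glue to a $D$-invariant subbundle $E$ containing $\cF$, which is holomorphic because $D^{0,1}=\dbar_\cQ$. Since $S$ has codimension at least two, Hartogs' theorem shows that $E^*\to\cF^*$ and $\det\cF\to\det E$ are isomorphisms.
\end{proof}

The harmonic equation enters only through the next lemma.

\begin{lemma}\label{lem:split}
If $\bH$ is harmonic, then the $\bH$-orthogonal projection $p$ onto a $D$-invariant subbundle $E\subset \cQ$ satisfies $Dp=0$.
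\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be the $L^2$ product on $\Omega^1(\End\cQ)$ given by $g$, $\bH$, and the measure $f\,\mathrm{vol}_g$. By \eqref{eq:Lee}, equation \eqref{eq:harmonic} reads $(\nabla^\bH)^*(f\Psi)=0$, so that $(\nabla^\bH p,\Psi)=0$. Moreover $([\Psi,p],\Psi)=0$, since $\tr([A,p]A)=0$ for any endomorphism $A$. Adding these, we get
\begin{equation}\label{eq:orth}
(Dp,\Psi)=0.
\end{equation}
Let $s$ be a section of $E$ and $t$ a section of $\ker p$. Since $Ds$ takes values in $E$,
$$
0 = d\,\bH(t,s) = \bH(Dt-2\Psi t,s)+\bH(t,Ds) = \bH(Dt-2\Psi t,s).
$$
Hence $(Dp)t = -pDt = -2p\Psi t$, while $(Dp)s=Ds-pDs=0$. In other words,
\begin{equation}\label{eq:Dp}
Dp = -2\,p\Psi(1-p).
\end{equation}
The map $A\mapsto pA(1-p)$ is an orthogonal projection of $\End\cQ$. Therefore \eqref{eq:orth} and \eqref{eq:Dp} give $0 = (Dp,\Psi) = -\tfrac12 (Dp,Dp)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
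Let $E=\cF^{**}$ be the subbundle of Lemma \ref{lem:transport}. The restriction of $D$ to $E$ is a smooth connection with curvature $F_D|_E$, so \eqref{eq:NHYM} gives
$$
c_1(\det\cF)\cdot\fb = \frac{i}{2\pi}\int_X \tr(F_D|_E)\wedge f\omega^{n-1} = 0.
$$
This proves (1). For (2), let $\bH = \IP{\cdot,\sigma\cdot}$ be harmonic and put $\cW=\ker p$. By Lemma \ref{lem:split}, $p$ is parallel and hence holomorphic. Thus $\cQ = \cW\oplus E$ is a $D$-invariant holomorphic splitting. Finally, $\cW$ is the orthogonal of $\sigma E$ for $\IP{,}$. Now $E$ is isotropic by continuity, hence so is $\sigma E$, and this means that $\cW$ is coisotropic.
\end{proof}

The theorem of Garcia-Fernandez and Gonzalez Molina follows at once.

\begin{theorem}\label{thm:main}
Let $(\cQ,\IP{,},D^\bG)$ be the triple associated to a solution $(g,h_0,h_1)$ of the Hull-Strominger system \eqref{eq:HS}, and let $\fb = [\|\Omega\|_\omega\omega^{n-1}]$. The triple is always slope $\fb$-semistable. If it admits a harmonic metric, then it is slope $\fb$-polystable.
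\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} with $D=D^\bG$ and $f=\|\Omega\|_\omega$.
\end{proof}

\begin{remark}
The theorem remains true if invariance of $\cF$ is required only outside the larger analytic set where $\cQ/\cF$ is not locally free. The transport argument, applied to that set, still gives an invariant subbundle $E\supset\cF$ of the same rank. If $Y$ is the zero divisor of $\det\cF\to\det E$, then $c_1(\det\cF)\cdot\fb = -\int_Y f\omega^{n-1}\leqslant 0$. Equality forces $Y=0$, so that $\cF=E$ outside $S$, and one concludes as before.
\end{remark}

\section{Examples}\label{sec:examples}

We finish by showing that neither the double dual in Definition \ref{def:stab} nor the harmonic metric in Theorem \ref{thm:main} can be omitted. Let $X=\CC^n/\ZZ[i]^n$, with $n\geqslant 2$ and the standard $g$ and $\Omega$. For $m\in\ZZ$, choose a Hermitian holomorphic line bundle $(\mathcal L,h)$ with curvature
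$$
F = m\pi(dz_1\wedge d\bar z_1 - dz_2\wedge d\bar z_2).
$$
Then $(g,h,h)$ solves \eqref{eq:HS} with $V_0=V_1=\mathcal L$. We have $\cQ = (TX\otimes\CC)\oplus\CC\oplus\CC$, and by \eqref{eq:DG} the section $e=(0,1,1)$ is parallel and isotropic.

\begin{example}\label{ex:ideal}
For $m=0$ the connection $D^\bG$ is trivial, and any constant compatible metric is harmonic. Let $\mathcal I_x$ be the ideal sheaf of a point. The subsheaf $\cF=\mathcal I_x\, e$ is isotropic, preserved by $D^\bG$, and of slope zero. It is not locally free, so it is not a direct summand of $\cQ$.
\end{example}

\begin{example}
For $m\neq0$ the line spanned by $e$ has no invariant complement. Otherwise there would be a parallel section $\lambda$ of $\cQ^*$ with $\lambda(e)=1$. For constant vector fields $V,W$, formula \eqref{eq:DG} would give
$$
V\big(\lambda(W,0,0)\big) = \lambda\big(D^\bG_V(W,0,0)\big) = -F(V,W).
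$$
The left-hand side integrates to zero over $X$ and the right-hand side is constant, which contradicts $F\neq0$. The triple is therefore semistable but not polystable, and by Theorem \ref{thm:main} it admits no harmonic metric.
\end{example}

\begin{thebibliography}{99}

\bibitem{BD} I. Biswas and S. Dumitrescu, \emph{Generalized holomorphic Cartan geometries}, arXiv:1902.06652.

\bibitem{Corlette} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{GG1} M. Garcia-Fernandez and R. Gonzalez Molina, \emph{Harmonic metrics for the Hull-Strominger system and stability}, arXiv:2301.08236.

\bibitem{GG2} M. Garcia-Fernandez and R. Gonzalez Molina, \emph{Futaki invariants and Yau's conjecture on the Hull-Strominger system}, arXiv:2303.05274.

\bibitem{Hull} C. Hull, \emph{Superstring compactifications with torsion and space-time supersymmetry}, in Superunification and Extra Dimensions (Turin, 1985), World Scientific, 1986, 347--375.

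\bibitem{KV} D. Kaledin and M. Verbitsky, \emph{Non-Hermitian Yang-Mills connections}, Selecta Math. (N.S.) \textbf{4} (1998), 279--320.

\bibitem{Kobayashi} S. Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton University Press, 1987.

\bibitem{PSZ} C. Pan, Z. Shen, and X. Zhang, \emph{On the existence of harmonic metrics on non-Hermitian Yang-Mills bundles}, arXiv:2301.01428.

\bibitem{Strom} A. Strominger, \emph{Superstrings with torsion}, Nuclear Phys. B \textbf{274} (1986), 253--284.

\bibitem{WZ} D. Wu and X. Zhang, \emph{Harmonic metrics and semi-simpleness}, arXiv:2304.10800.

\end{thebibliography}

\end{document}
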